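\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zaj}{Zaj\'{\i}\v{c}ek}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fr\'echet nondifferentiability of convex functions]{A characterization of the sets of Fr\'echet nondifferentiability of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space with separable dual. We determine which subsets of $X$ occur as the set of points where a continuous convex function fails to be Fr\'echet differentiable, a problem which goes back to the work of Preiss and \Zaj\ in 1984. In the separable Hilbert space $H$, these are the $F_\sigma$ sets which are countable unions of projections of ball porous subsets of d.c.\ graphs of small slope in $H\times\R$. We also solve the problem in all reflexive spaces, and we describe exactly the sets of G\^ateaux nondifferentiability in all separable Banach spaces. As an application, we show that the Lindenstrauss--Preiss theorem on differentiability of convex functions along typical surfaces holds for surfaces of class $C^{1,\alpha}$, $\alpha<1$, and fails for surfaces of class $C^2$.
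\end{abstract}

\maketitle

\section{Introduction and main results}

All Banach spaces in this paper are real. Convex and affine functions on a Banach space $X$ are understood to be finite and continuous on all of $X$. By a \emph{tangent} to a convex function $f$ at $x$ we mean an affine function $\ell\leq f$ with $\ell(x)=f(x)$; the linear parts of these tangents form the subdifferential $\partial f(x)$. We write $N_F(f)$ and $N_G(f)$ for the sets of points where $f$ is not Fr\'echet, respectively G\^ateaux, differentiable. A function will be called \emph{d.c.}\ if it is a difference of two Lipschitz convex functions. A \emph{d.c.\ hypersurface} is a set $\{y+\varphi(y)v: y\in Y\}$, where $Y$ is a closed hyperplane through $0$, $v\notin Y$, and $\varphi$ is d.c.\ on $Y$. Lipschitz hypersurfaces are defined in the same way.

The size of $N_G(f)$ has been understood since 1979, when \Zaj\ \cite{Z79} proved that a subset of a separable Banach space is contained in some $N_G(f)$ if and only if countably many d.c.\ hypersurfaces cover it; see also \cite[Chapter 4]{BL}. In $\R^n$, where the two kinds of differentiability agree for convex functions, Pavlica \cite{Pavlica} later characterized the sets $N_G(f)$ themselves.

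For Fr\'echet differentiability in infinite dimensions only estimates have been available. Assume that $X^*$ is separable. Asplund \cite{Asplund} showed that $N_F(f)$ is meager. Preiss and \Zaj\ proved that it is $\sigma$-porous \cite{PZ1}, and even angle small \cite{PZ2} (see Remark \ref{angle} below). Lindenstrauss and Preiss \cite{LP} proved that it is $\Gamma$-null, that is, null on the typical $C^1$ surface parametrized by $[0,1]^{\N}$; a shorter proof is given in \cite{TZ}. These conditions are not sufficient even in the plane, as the graph of a primitive of a continuous nowhere differentiable function shows. On the other hand $N_F(f)$ can be much larger than $N_G(f)$: Matou\v{s}ek and Matou\v{s}kov\'a \cite{MM} found an equivalent norm on $\ell_2$ for which it has a Gauss null complement.

The main sufficient condition is also due to Preiss and \Zaj. A subset $E$ of a metric space $(M,d)$ is \emph{ball porous} if there is $r>0$ such that for all $x\in E$ and $\delta>0$ one can find $c\in M$ with
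$$
d(c,x)=r \quad\text{and}\quad d(c,E)\geq r-\delta. \eqno(BP)
$$
Countable unions of such sets are called \emph{ball small}, and it is shown in \cite{PZ2} that each ball small subset of $\ell_2$ lies in some $N_F(f)$. However, ball small sets and d.c.\ hypersurfaces together do not account for all the sets $N_F(f)$; see Konyagin \cite{Konyagin} and Example \ref{example} below. The problem of finding a necessary and sufficient condition goes back to \cite{PZ2} and is discussed in \cite{Z07}. As far as we know it has remained open, even for $\ell_2$.

Here is the notion which solves it. Given $\theta\in[0,1)$, we say that $C\subset X$ is a \emph{$\theta$-bent convex set} if
$$
C=\{x\in X:\ \ell_i(x)\leq g(x)\ \text{ for all } i\in I\}, \eqno(B_\theta)
$$
where $g$ is convex with $\Lip(g)\leq\theta$, and $(\ell_i)_{i\in I}$ is a family of affine functions with $\Lip(\ell_i)\geq 1$. For $\theta=0$ these are the closed convex sets. In general $C$ is not convex: it is an intersection of half-spaces which have all been bent by one and the same function $g$. A subset of the boundary of such a set will be called \emph{$\theta$-thin}. We omit $\theta$ when any value in $[0,1)$ is allowed.

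Our main result is as follows.

\begin{theorem}\label{main}
Let $X$ be a Banach space with separable dual, and let $A\subset X$. The following statements are equivalent:
\begin{enumerate}
\item $A=N_F(f)$ for some convex function $f:X\to\R$.
\item $A$ is an $F_\sigma$ set, and it is covered by the boundaries of countably many bent convex sets.
\end{enumerate}
In $(1)$ one can take $f$ Lipschitz, and in $(2)$ one can take all the sets $\theta$-bent, for any prescribed $\theta\in(0,1)$.
\end{theorem}

In particular, a set is contained in some $N_F(f)$ if and only if it is a countable union of thin sets. No other separable space has this property. Indeed, thin sets are nowhere dense, while a separable space with nonseparable dual carries a nowhere Fr\'echet differentiable equivalent norm \cite{LW}.

\begin{remark}\label{angle}
If $C$ is given by $(B_\theta)$ and $y\notin C$, then there is $u\in X^*$ with $\|u\|=1$ such that $C$ misses the cone $\{z:\langle u,z-y\rangle>\theta\|z-y\|\}$.
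\end{remark}
\noindent One takes for $u$ the normalized linear part of an $\ell_i$ with $\ell_i(y)>g(y)$. A set is called angle small if, for each $\theta$, it splits into countably many pieces, each of which misses such cones with vertices arbitrarily near each of its points. Thus Theorem \ref{main} contains the estimate of \cite{PZ2}.

In a Hilbert space $H$ the answer can be expressed with round balls. For $\varphi:H\to\R$ we put
$$
d_\varphi(x,y)=\left(|x-y|^2+|\varphi(x)-\varphi(y)|^2\right)^{1/2},
$$
so that $(H,d_\varphi)$ is isometric to the graph of $\varphi$ in $H\times\R$. It turns out that ball porosity becomes a necessary condition as soon as it is measured inside d.c.\ hypersurfaces.

\begin{theorem}\label{hilbert}
Let $H$ be a separable Hilbert space, $A\subset H$ and $L\in(0,1)$. The following statements are equivalent:
\begin{enumerate}
\item $A\subset N_F(f)$ for some convex function $f:H\to\R$.
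\item $A=\bigcup_{j=1}^\infty E_j$, where each $E_j$ is ball porous in $(H,d_{\varphi_j})$ for some d.c.\ function $\varphi_j$ with $\Lip(\varphi_j)\leq L$.
\end{enumerate}
When they hold, equality can be achieved in $(1)$ if and only if $A$ is $F_\sigma$.
\end{theorem}

The ball small sets correspond to $\varphi_j=0$. Both characterizations involve auxiliary convex functions, as \Zaj's theorem does. This is to be expected, since in finite dimensions they must describe the $\sigma$-ideal generated by the d.c.\ hypersurfaces.

The covering statement in Theorem \ref{main} has a short proof. To obtain the equality $A=N_F(f)$ we will smooth a convex function outside an arbitrary closed set while keeping its singularities on that set. The same construction extends Pavlica's theorem to infinite dimensions.

\begin{theorem}\label{gateaux}
A subset $A$ of a separable Banach space equals $N_G(f)$ for some convex function $f$ if and only if $A$ is $F_\sigma$ and is covered by countably many d.c.\ hypersurfaces.
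\end{theorem}

We next drop separability. In an arbitrary Asplund space $N_F(f)$ is known to be cone small \cite{Z91}, which is a local version of angle smallness. Let us call a set \emph{piecewise thin} if it is the union of a family of thin sets whose mutual distances are bounded below by a positive number. We write LUR for locally uniformly rotund.

\begin{theorem}\label{nonseparable}
Assume that $X$ has an equivalent norm whose dual norm is LUR; for instance, $X$ may be any reflexive space. A set $A\subset X$ equals $N_F(f)$ for some convex function $f$ if and only if $A$ is $F_\sigma$ and is a countable union of piecewise thin sets.
\end{theorem}

We finish with an application. By Alexandrov's theorem, the function $g$ in $(B_\theta)$ bends only to second order at almost every point of a smooth finite-dimensional surface. Porosity estimates do not record this, and it allows us to find the range of smoothness in which the theorem of Lindenstrauss and Preiss is valid. For $0\leq\alpha<1$, let $\mathcal S^{1,\alpha}_n(X)$ be the closure of the $C^\infty$ maps in $C^{1,\alpha}([0,1]^n,X)$, where $C^{1,0}=C^1$. A property is \emph{typical} if it holds on a dense $G_\delta$ set.

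\begin{theorem}\label{surfaces}\hfill
\begin{enumerate}
\item Let $X^*$ be separable, $f:X\to\R$ be convex, $n\geq1$ and $0\leq\alpha<1$. For the typical $\gamma\in\mathcal S^{1,\alpha}_n(X)$, the set $\gamma^{-1}(N_F(f))$ is Lebesgue null.
\item There is a Lipschitz convex function $f:\ell_2\to\R$ such that, for every $n\geq5$ and the typical $\gamma\in C^2([0,1]^n,\ell_2)$, the set $\gamma^{-1}(N_F(f))$ has full measure in $[0,1]^n$.
\end{enumerate}
\end{theorem}

The case $\alpha=0$ of $(1)$ is a form of the result of \cite{LP}.

Theorems \ref{main}, \ref{gateaux} and \ref{hilbert} are proved in Section 2. Section 3 contains the two additional arguments needed for Theorem \ref{nonseparable}, and Section 4 the proof of Theorem \ref{surfaces}.

\section{Proofs of the separable results}

For a convex function $f$ on a Banach space $X$ we set
$$
\Delta_f(x,v)=f(x+v)+f(x-v)-2f(x),\qquad
\rho_f(x)=\inf_{t>0}\,\sup_{\|v\|\leq1}\frac{\Delta_f(x,tv)}{t}.
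$$
The quotient is nonnegative and nondecreasing in $t$. Recall from \cite[Chapter 1]{Phelps} that $f$ is Fr\'echet differentiable at $x$ if and only if $\rho_f(x)=0$, and G\^ateaux differentiable at $x$ if and only if $\Delta_f(x,tv)=o(t)$ for each $v$. Since $f$ is locally Lipschitz, $\rho_f$ is upper semicontinuous, and so $N_F(f)$ is $F_\sigma$. We will often use two obvious facts about convex functions $f,h$:
\begin{equation}\label{comparison}
\Delta_{f+h}\geq\Delta_h;\qquad
\rho_f(x)\geq\rho_h(x)\ \text{ if } f\geq h \text{ and } f(x)=h(x).
\end{equation}

\begin{lemma}\label{sums}
Given Lipschitz convex functions $f_j$, $j\in\N$, there is a Lipschitz convex function $f$ with $N_F(f)=\bigcup_jN_F(f_j)$ and $N_G(f)=\bigcup_jN_G(f_j)$.
\end{lemma}
\begin{proof}
Take $c_j>0$ with $\sum_jc_j\Lip(f_j)<\infty$ and let $f=\sum_jc_j(f_j-f_j(0))$. Both equalities follow from the estimate, valid for every $m$,
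$$
0\leq\Delta_f(x,v)-\sum_{j\leq m}c_j\Delta_{f_j}(x,v)\leq2\|v\|\sum_{j>m}c_j\Lip(f_j).
$$
\end{proof}

\subsection{Necessity in Theorem \ref{main}}
As in \cite{PZ1,PZ2}, we split $N_F(f)$ into pieces on which a subgradient is almost constant. On each piece the bending function will be the supremum of the corresponding tangents, which is the function denoted by $m(f)$ in the extension theorems of \cite{AM}. The next lemma holds in every Banach space.

\begin{lemma}\label{piece}
Let $f$ be convex, $E\subset X$, $\varepsilon>0$, $\theta\in(0,1)$ and $p_0\in X^*$. Assume that for every $x\in E$ we have $\rho_f(x)>2\varepsilon$, and there is $p(x)\in\partial f(x)$ with $\|p(x)-p_0\|\leq\theta\varepsilon$. Then $E$ is $\theta$-thin.
\end{lemma}
\begin{proof}
We may assume that $E\neq\emptyset$ and, replacing $f$ with $(f-p_0)/\varepsilon$, that $p_0=0$ and $\varepsilon=1$. Define
$$
g(z)=\sup_{x\in E}\{f(x)+\langle p(x),z-x\rangle\}.
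$$
Then $g\leq f$, $g=f$ on $E$, and $g$ is convex and $\theta$-Lipschitz. Let $C$ be given by $(B_\theta)$, with $(\ell_i)$ the family of all affine functions $\ell\leq f$ such that $\Lip(\ell)\geq1$. Clearly $E\subset C$.

Let $x\in E$ and $t>0$. Since $\rho_f(x)>2$, there is $y$ with $\|y-x\|\leq t$ and $f(y)>f(x)+t$. A tangent $\ell$ to $f$ at $y$ satisfies $\ell(y)-\ell(x)>t$, so it belongs to our family. Besides,
$$
\ell(y)=f(y)>g(x)+t\geq g(y).
$$
Hence $y\notin C$. As $t$ is arbitrary, $x\in\partial C$.
\end{proof}

Now let $\{p_j\}$ be dense in $X^*$. The set $N_F(f)$ is the union, over $m,j\in\N$, of the sets
$$
\{x:\ \rho_f(x)>2/m,\ \dist(p_j,\partial f(x))<\theta/m\},
$$
each of which is $\theta$-thin by the lemma. This proves that $(1)$ implies $(2)$, with any prescribed $\theta$.

\subsection{Sufficiency in Theorem \ref{main}}
The first two lemmas are again valid in every Banach space.

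\begin{lemma}\label{support}
Let $C$ be given by $(B_\theta)$, $x\in\partial C$ and $\delta>0$. There is an affine function $\ell$ such that $\Lip(\ell)=1$, $\ell\leq g$ on $C$, and $\ell(x)>g(x)-\delta$.
\end{lemma}
\begin{proof}
Choose $y\notin C$ with $\|y-x\|<\delta/2$, an index $i$ with $\ell_i(y)>g(y)$, and a tangent $a$ to $g$ at $y$. Since $\Lip(a)<1\leq\Lip(\ell_i)$, there is $\lambda\in(0,1]$ for which $\ell=\lambda\ell_i+(1-\lambda)a$ has $\Lip(\ell)=1$. The function $\ell-g$ is nonpositive on $C$, positive at $y$, and $2$-Lipschitz.
\end{proof}

\begin{lemma}\label{rough}
If $C$ is a $\theta$-bent convex set, there is a $1$-Lipschitz convex function $h$ with $\rho_h\geq1-\theta$ on $\partial C$.
\end{lemma}
\begin{proof}
We may assume $C\neq\emptyset$. Let $h$ be the supremum of all $1$-Lipschitz affine functions $\ell$ with $\ell\leq g$ on $C$. Then $h$ is convex and $1$-Lipschitz, $h\geq g$, and $h=g$ on $C$. Given $x\in\partial C$ and $t,\delta>0$, take $\ell$ as in Lemma \ref{support} and a unit vector $v$ with $\ell(x+tv)\geq\ell(x)+t-\delta$. We get
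$$
\Delta_h(x,tv)\geq\ell(x+tv)+g(x-tv)-2g(x)\geq(1-\theta)t-2\delta,
$$
and $\delta$ is arbitrary.
\end{proof}

The function $h$ usually has many other singular points, which we must remove. We prepare this with two standard consequences of renorming.

\begin{lemma}\label{rotund}
Let $\tn{\cdot}$ be an equivalent LUR norm on $X$, and consider the Lipschitz convex function $q(x)=(1+\tn{x}^2)^{1/2}$. If $\ell$ is a tangent to $q$ at $x$ and $\sigma>0$, then
$$
\inf\{q(y)-\ell(y):\ \|y-x\|\geq\sigma\}>0.
$$
\end{lemma}
\begin{proof}
Otherwise, by convexity, there are points $y_k$ with $\|y_k-x\|=\sigma$ and $q(y_k)-\ell(y_k)\to0$. Then $q(x)+q(y_k)-2q(\frac{x+y_k}2)\to0$. The function $(1+s^2)^{1/2}$ is strictly convex and strictly increasing on $[0,\infty)$, so $\tn{y_k}\to\tn{x}$ and $\tn{\frac{x+y_k}2}\to\tn{x}$. Local uniform rotundity gives $y_k\to x$, which is absurd.
\end{proof}

\begin{lemma}\label{approximation}
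Assume that $X$ has an equivalent norm $\tn{\cdot}$ whose dual norm is LUR (resp.\ strictly convex). Then every Lipschitz convex function $\psi$ on $X$ is a uniform limit of Fr\'echet (resp.\ G\^ateaux) differentiable convex functions.
\end{lemma}
\begin{proof}
The Lipschitz convex functions $\psi_m(x)=\inf_y\{\psi(y)+m\tn{x-y}^2\}$ converge uniformly to $\psi$, and their Fenchel conjugates are $\psi_m^*=\psi^*+\frac1{4m}\tn{\cdot}_*^2$. Let $x_k\to x$, $p_k\in\partial\psi_m(x_k)$ and $p\in\partial\psi_m(x)$. Then $p$ minimizes $\psi_m^*-\langle\cdot,x\rangle$, and $(p_k)$ is a minimizing sequence. Since $\psi^*$ is convex, it follows that
$$
2\tn{p}_*^2+2\tn{p_k}_*^2-\tn{p+p_k}_*^2\to0.
$$
In the strictly convex case, constant sequences show that $\partial\psi_m$ is single-valued, so $\psi_m$ is G\^ateaux differentiable. In the LUR case $\partial\psi_m$ is also norm continuous, so $\psi_m$ is Fr\'echet differentiable.
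\end{proof}

The next proposition is the main step. Its proof uses the convex envelope of a majorant which touches the given function along a closed set, as is done in $\R^n$ in \cite{AM}. We do not need this envelope to be differentiable. It serves to make room for a locally finite gluing by regularized maxima, a technique which goes back to Richberg \cite{Richberg} and was developed for convex functions in \cite{Azagra,AM2}.

\begin{proposition}\label{smoothing}
Assume that $X$ has an equivalent LUR norm, and also an equivalent norm whose dual norm is LUR (resp.\ strictly convex). Let $h$ be a Lipschitz convex function and $E$ a closed set contained in $N_F(h)$ (resp.\ $N_G(h)$). Then there is a Lipschitz convex function $F$ with $N_F(F)=E$ (resp.\ $N_G(F)=E$).
\end{proposition}
\begin{proof}
Throughout the proof, differentiability is meant in the Fr\'echet or the G\^ateaux sense according to the case. We may assume $E\neq\emptyset$. With $q$ as in Lemma \ref{rotund}, put
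$$
f=h+q,\qquad b(x)=\min\{1,\dist(x,E)^2\}.
$$
Let $w$ be the convex envelope of $f+b$, that is, the supremum of its affine minorants. Then $f\leq w\leq f+b$. A convex function which lies below a Lipschitz function is Lipschitz. Thus $w$ is Lipschitz, and $u:=w-f$ is continuous, with $0\leq u\leq b\leq1$.

\begin{claim}
The function $u$ is positive on $X\setminus E$.
\end{claim}
Indeed, let $x\notin E$ and $\sigma=\dist(x,E)/2$. Let $\ell$ be the sum of a tangent to $h$ and a tangent to $q$ at $x$. By Lemma \ref{rotund} there is $\kappa>0$ such that $f-\ell\geq\kappa$ outside $B(x,\sigma)$ and $b\geq\kappa$ on $B(x,\sigma)$. Then $\ell+\kappa\leq f+b$ on $X$, whence $u(x)\geq\kappa$. The Claim is proved.

Set $t_k=2^{-k}$. The functions $f+t_ku=(1-t_k)f+t_kw$ are Lipschitz and convex, so Lemma \ref{approximation} provides differentiable convex functions $\varphi_k$ with
\begin{equation}\label{phi}
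f+t_ku-2t_k^2\leq\varphi_k\leq f+t_ku-t_k^2.
\end{equation}
For $\delta>0$ define $M_\delta(s,s')=s+\chi_\delta(s'-s)$, where
$$
\chi_\delta(\tau)=
\begin{cases}
0&\text{if }\tau\leq-\delta,\\
(\tau+\delta)^2/(4\delta)&\text{if }|\tau|\leq\delta,\\
\tau&\text{if }\tau\geq\delta.
\end{cases}
$$
The function $M_\delta$ is convex, of class $C^1$, and nondecreasing in each variable, and it satisfies
\begin{equation}\label{max}
\max\{s,s'\}\leq M_\delta(s,s')\leq\max\{s,s'+\delta\}.
\end{equation}
Let $F_1=\varphi_1$ and $F_k=M_{t_k^2}(F_{k-1},\varphi_k)$ for $k\geq2$. This is a nondecreasing sequence of differentiable convex functions, and \eqref{phi} and \eqref{max} give $\varphi_k\leq F_k\leq f+u$ by induction. Hence $F=\lim_kF_k$ is convex and
\begin{equation}\label{squeeze}
f\leq F\leq f+b.
\end{equation}
In particular $F$ is Lipschitz.

If $x\in E$, then \eqref{squeeze} yields $|F(y)-f(y)|\leq\|y-x\|^2$ for all $y$. By \eqref{comparison} $f$ is not differentiable at $x$, and so neither is $F$.

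If $x\notin E$, the Claim gives $\kappa>0$ and a neighborhood $U$ of $x$ on which $u\geq\kappa$. Fix $j$ with $t_j\leq\kappa/4$, so that $F_j\geq\varphi_j\geq f+t_j\kappa/2$ on $U$. For every $k>j$ with $t_k\leq t_j\kappa/2$ we have
$$
\varphi_k+t_k^2\leq f+t_k\leq F_j\leq F_{k-1}\quad\text{on }U,
$$
and therefore $F_k=F_{k-1}$ on $U$, by \eqref{max}. Thus $F$ agrees on $U$ with one of the functions $F_k$, and is differentiable at $x$.
\end{proof}

Every separable space has an equivalent LUR norm and an equivalent norm with strictly convex dual. If $X^*$ is separable, $X$ also has an equivalent norm with LUR dual. See \cite[Chapter II]{DGZ} for these facts.

Suppose now that $A$ satisfies $(2)$ of Theorem \ref{main}. Then $A$ is a countable union of closed thin sets $E_j$. Lemma \ref{rough} and Proposition \ref{smoothing} give Lipschitz convex functions $f_j$ with $N_F(f_j)=E_j$, and Lemma \ref{sums} gives a Lipschitz convex $f$ with $N_F(f)=A$. Theorem \ref{main} is proved. \qed

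\subsection{Proof of Theorem \ref{gateaux}}
In a separable space $N_G(f)$ is $F_\sigma$ by Mazur's theorem \cite[Chapter 1]{Phelps}, and it is covered by countably many d.c.\ hypersurfaces by \cite{Z79}. Conversely, a set with these two properties is a countable union of closed sets, each contained in a hypersurface of the form $\{y+(\varphi_1(y)-\varphi_2(y))v:y\in Y\}$ with $\varphi_1,\varphi_2$ Lipschitz and convex. The Lipschitz convex function
$$
h(y+sv)=\max\{\varphi_1(y),\,s+\varphi_2(y)\}
$$
has no derivative in the direction $v$ at any point of this hypersurface. It remains to apply Proposition \ref{smoothing} and Lemma \ref{sums}. \qed

\subsection{Proof of Theorem \ref{hilbert}}
The last assertion follows from Theorem \ref{main}.

\medskip

\noindent$(1)\implies(2)$: Put $\eta=L/10$. By Theorem \ref{main} and separability, it is enough to treat an $\eta^2$-thin set $E$ contained in a ball of radius $\eta$, which we may take centered at $0$. Let $E\subset\partial C$, with $C$ and $g$ as in $(B_{\eta^2})$, and define
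$$
G=g/\eta,\qquad\varphi(y)=G(y)-5\eta\max\{|y|-\eta,0\}.
$$
Then $\Lip(G)\leq\eta$, $\varphi$ is d.c., $\Lip(\varphi)\leq6\eta\leq L$, and $\varphi=G$ on $E$. We check that $E$ satisfies $(BP)$ in $(H,d_\varphi)$ with $r=1$.

Let $x\in E$ and $\delta>0$. By Lemma \ref{support} there is $v_1\in H$ with $|v_1|=1/\eta$ such that the inequality
\begin{equation}\label{almost}
\langle v,y-x\rangle\leq G(y)-G(x)+\delta\quad\text{for all }y\in E
\end{equation}
holds for $v=v_1$. It also holds for any $v_0\in\partial G(x)$, and hence for $v_\lambda=(1-\lambda)v_0+\lambda v_1$, $\lambda\in[0,1]$. Set
$$
\tau_\lambda=(1+|v_\lambda|^2)^{-1/2},\qquad(c_\lambda,s_\lambda)=(x,G(x))+\tau_\lambda(v_\lambda,-1)\in H\times\R.
$$
This path crosses the graph of $\varphi$. Indeed, at $\lambda=0$ we have
$$
s_0-\varphi(c_0)\leq-\tau_0+L\tau_0|v_0|<0.
$$
At $\lambda=1$ we have $\tau_1\leq\eta$ and $1-\eta\leq|c_1-x|\leq1$. Thus $|c_1|-\eta\geq1-3\eta$, and
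$$
s_1-\varphi(c_1)\geq-2\eta+5\eta(1-3\eta)>0.
$$
Choose $\lambda$ with $s_\lambda=\varphi(c_\lambda)$. Then $d_\varphi(c_\lambda,x)=1$, and \eqref{almost} shows that for every $y\in E$
$$
d_\varphi(c_\lambda,y)^2=1+d_\varphi(x,y)^2-2\tau_\lambda\big(\langle v_\lambda,y-x\rangle-G(y)+G(x)\big)\geq1-2\delta.
$$
Since $\delta$ is arbitrary, this is $(BP)$.

\medskip

\noindent$(2)\implies(1)$: By Lemma \ref{sums} it suffices to find a Lipschitz convex $f$ with $E\subset N_F(f)$ when $E$ is nonempty, bounded, and satisfies $(BP)$ in $(H,d_\varphi)$. Here $\Lip(\varphi)\leq L$ and $\varphi=\varphi_1-\varphi_2$, with $\varphi_1,\varphi_2$ Lipschitz and convex. Write $\Phi(y)=(y,\varphi(y))$ and $U=\{c\in H:d_\varphi(c,E)\leq r\}$, and define
$$
w(y)=\sup_{c\in U}\left\{d_\varphi(c,E)^2-d_\varphi(c,y)^2\right\}.
$$
We have $w\leq0$ on $E$, and $w\geq0$ on $U$ (take $c=y$). So $w$ vanishes and has a local minimum at each point of $E$. Next,
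$$
w(y)+|\Phi(y)|^2=\sup_{c\in U}\left\{2\langle c,y\rangle+2\varphi(c)\varphi(y)-|\Phi(c)|^2+d_\varphi(c,E)^2\right\}.
$$
Since $U$ is bounded, $\Lambda=2\sup_U|\varphi|$ is finite, and $w+|\Phi|^2+\Lambda(\varphi_1+\varphi_2)$ is a supremum of equi-Lipschitz convex functions. We take
$$
f=w+|\Phi|^2+(\Lambda+1)(\varphi_1+\varphi_2).
$$

Suppose that $f$ is Fr\'echet differentiable at some $x\in E$. By \eqref{comparison} so are $\varphi_1$ and $\varphi_2$, hence also $\Phi$ and $w$. As $x$ is a local minimum, $w(y)=o(|y-x|)$. Given $\delta\in(0,r)$, let $c$ be as in $(BP)$; note that $c\in U$. Put $a=|c-x|$ and $b=|\varphi(c)-\varphi(x)|$, so that $b\leq La$, $a^2+b^2=r^2$ and $a^2\geq r^2/2$. For $t\in(0,1)$ and $y=x+t(c-x)$ we obtain
$$
d_\varphi(c,y)^2\leq(1-t)^2a^2+(b+Lta)^2\leq r^2-(1-L^2)tr^2+2t^2r^2.
$$
Using $d_\varphi(c,E)\geq r-\delta$ and letting $\delta\to0$, we conclude that
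$$
\sup_{|y-x|\leq tr}w(y)\geq(1-L^2)tr^2-2t^2r^2\quad\text{for all }t\in(0,1),
$$
which contradicts $w(y)=o(|y-x|)$. \qed

\medskip

We end this section with an explicit set for which bending cannot be avoided. To our knowledge the first example with this property is due to Konyagin \cite{Konyagin}; see the discussion in \cite{Z07}.

\begin{example}\label{example}
{\em Let $H=\R\times\ell_2$, and let $g:\R\to\R$ be convex, $\frac12$-Lipschitz, and nondifferentiable at every rational. Let $a_k$ be a tangent to $g$ at $s_k$, where $(s_k)$ is dense in $\R$. The set
$$
C=\{(s,y)\in H:\ y_k+a_k(s)-1/k\leq g(s)\ \text{ for all }k\}
$$
is $\frac12$-bent convex. Its interior is empty: if $\delta>0$ and $s_k\to s$ along a subsequence, then eventually $(s,y+\delta e_k)\notin C$ along it. So $C=N_F(f)$ for some convex $f$. We claim that $C$ is not covered by a ball small set and countably many Lipschitz hypersurfaces.

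Closures of ball porous subsets of $H$ are ball porous. If the claim were false, Baire's theorem would therefore give a nonempty relatively open $V\subset C$ which is ball porous or lies in a Lipschitz hypersurface. Starting from any point of $V$, truncate $y$, lower its remaining coordinates a little, and then perturb $s$. We obtain $x=(\sigma,y)\in V$ such that $\sigma$ is rational, $y\in\R^N\subset\ell_2$, and all the defining inequalities are strict at $x$. For each $N'\geq N$, the set $V$ contains a neighborhood of $x$ in $\R\times\R^{N'}$. The directions of the segments contained in a Lipschitz hypersurface omit an open cone, so $V$ lies in no such hypersurface.

Thus $V$ satisfies $(BP)$, which gives unit vectors $u_j$ such that
$$
\langle u_j,z-x\rangle\leq\frac{|z-x|^2}{2r}+\frac1j\quad\text{for all }z\in V.
$$
Call a bounded sequence $(v_j)$ admissible if there is $t_0>0$ with $x+tv_j\in V$ for all $j$ and $0<t<t_0$. Then $\limsup_j\langle u_j,v_j\rangle\leq0$ for every admissible sequence. Using constant sequences, we see that the projections of $u_j$ onto $\R\times\R^N$ tend to $0$. Write the one-sided derivatives of $g$ at $\sigma$ as $\mu\pm\kappa$, with $\kappa>0$. Let $I^+$ (resp.\ $I^-$) be the set of those $k>N$ for which the slope of $a_k$ is at most $\mu$ (resp.\ greater than $\mu$), and let $u_j^\pm\in\ell_2$ be the part of $u_j$ supported on $I^\pm$. For $k\in I^\pm$ and $t>0$ we have $(g-a_k)(\sigma\pm t)\geq\kappa t$. Hence the sequences $v_j=(\pm1,\kappa u_j^\pm)$ are admissible, and $|u_j^\pm|\to0$. This contradicts $|u_j|=1$.}
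\end{example}

\section{Proof of the nonseparable result}

Let $X$ be as in Theorem \ref{nonseparable}. Such a space is Asplund \cite[Chapter II]{DGZ}, and it has an equivalent LUR norm by a theorem of Haydon \cite{Haydon}. For reflexive spaces, both the hypothesis and the LUR renorming follow from Troyanski's theorem \cite[Chapter VII]{DGZ}.

\subsection{Necessity}
We replace the countable cover of $X^*$ by a transfinite one, as is usual in Asplund spaces (compare \cite{Z91}). Let $f$ be convex, and fix $\theta\in(0,1)$. The set $N_F(f)$ is the union of the sets
$$
A_m=\{x:\ \rho_f(x)>2/m,\ \partial f(x)\cap mB_{X^*}\neq\emptyset\},\qquad m\in\N,
$$
where $B_{X^*}$ is the closed unit ball. Fix $m$. Because $X$ is Asplund, every nonempty weak$^*$ compact subset of $X^*$ has a nonempty relatively weak$^*$ open subset of diameter at most $\theta/m$; see \cite[Chapter 2]{Phelps}. Starting with $K_0=mB_{X^*}$, remove such a subset from $K_\alpha$ to obtain $K_{\alpha+1}$, and take intersections at limit ordinals, until the empty set is reached. Define
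$$
f_\alpha(x)=\sup\{\langle p,x\rangle-f^*(p):\ p\in K_\alpha\}\leq f(x).
$$
Each $f_\alpha$ is either identically $-\infty$ or $m$-Lipschitz. By weak$^*$ compactness, $f_\alpha(x)=f(x)$ if and only if $\partial f(x)$ meets $K_\alpha$. For the same reason, each $x\in A_m$ has a largest ordinal $\alpha(x)$ with this property. Hence $A_m$ is the union of the sets
$$
E_{\alpha,j}=\{x\in A_m:\ \alpha(x)=\alpha,\ f_{\alpha+1}(x)\leq f(x)-1/j\},\qquad j\in\N.
$$
If $x\in E_{\alpha,j}$ then $\partial f(x)$ meets $K_\alpha\setminus K_{\alpha+1}$, so $E_{\alpha,j}$ is thin by Lemma \ref{piece}. If also $y\in E_{\beta,j}$ with $\beta>\alpha$, then $f_0-f_{\alpha+1}$ is $2m$-Lipschitz, vanishes at $y$, and is at least $1/j$ at $x$. Therefore $\|x-y\|\geq1/(2mj)$, and $\bigcup_\alpha E_{\alpha,j}$ is piecewise thin for each $j$.

\subsection{Sufficiency}
Let $E=\bigcup_\alpha E_\alpha$, where the sets $E_\alpha$ are thin and their mutual distances are at least $\sigma>0$. By Lemma \ref{rough} there are $1$-Lipschitz convex functions $h_\alpha$ with $h_\alpha(0)=0$ and $\rho_{h_\alpha}>0$ on $E_\alpha$. For each $x\in E$ choose a tangent $\ell_x$ at $x$ to the function $q$ of Lemma \ref{rotund}. By that lemma, $E$ is the union of the sets
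$$
E^j=\{x\in E:\ \|x\|\leq j,\ \ell_x(y)\leq q(y)-1/j\ \text{ whenever }\|y-x\|\geq\sigma\}.
$$
Fix $j$ with $E^j\neq\emptyset$. Keeping only those $\alpha$ for which $E_\alpha$ meets $E^j$, put
$$
g_\alpha=\sup\{\ell_x:\ x\in E_\alpha\cap E^j\},\qquad
\psi_j=\sup_\alpha\Big(g_\alpha+\frac{h_\alpha}{2j^2}\Big).
$$
The function $\psi_j$ is finite, Lipschitz and convex. At a point $x\in E_\alpha\cap E^j$, the term of index $\alpha$ is at least $q(x)-\frac1{2j}$, while every other term is at most $q(x)-\frac1j+\frac1{2j}$. So the supremum is attained at $\alpha$, and \eqref{comparison} gives $\rho_{\psi_j}(x)>0$. Thus $E\subset\bigcup_jN_F(\psi_j)$.

By Lemma \ref{sums}, every countable union $A$ of piecewise thin sets is then contained in $N_F(h)$ for some Lipschitz convex $h$. If $A$ is also a countable union of closed sets, we apply Proposition \ref{smoothing} to each of them and use Lemma \ref{sums} once more. This proves Theorem \ref{nonseparable}. \qed

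\section{Proofs of the results on typical surfaces}

In this section $Q=[0,1]^n$, and $|Z|$ denotes the Lebesgue measure of a set $Z\subset\R^n$.

\subsection{Proof of Theorem \ref{surfaces}(1)}
By Theorem \ref{main} and Baire's theorem, it is enough to prove the following: if $C$ is given by $(B_\theta)$ and $\varepsilon>0$, then the set of those $\gamma\in\mathcal S_n^{1,\alpha}(X)$ with $|\gamma^{-1}(\partial C)|<2\varepsilon$ is open and dense. Since $\partial C$ is closed, Fatou's lemma shows that $\gamma\mapsto|\gamma^{-1}(\partial C)|$ is upper semicontinuous, so this set is open. For density we push small pieces of the surface off $C$, in the spirit of \cite{LP,TZ}. The new point is that a push of order $r^2$ is enough for a piece of radius $r$.

Let $\gamma$ be of class $C^\infty$, and put $Z=\gamma^{-1}(\partial C)$ and $G=g\circ\gamma$.

\begin{claim}\label{push}
For almost every $s_0\in Z$ there is $K>0$ with the following property. For each sufficiently small $r>0$ there is $z\in X$ such that $\|z\|\leq Kr^2$ and $\gamma(s)+z\notin C$ whenever $|s-s_0|\leq r$.
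\end{claim}
\begin{proof}
The function $G$ is the supremum of the functions $a\circ\gamma$, with $a$ a tangent to $g$, and these have uniformly bounded second derivatives. Hence $G$ is semiconvex. By the theorems of Alexandrov and Lebesgue, almost every $s_0\in Z$ is an interior point of $Q$ and a density point of $Z$ at which $G$ has a second order expansion. Fix such a point, and let $x=\gamma(s_0)$ and $\xi=\nabla G(s_0)$.

Lemma \ref{support} gives affine functions $\ell_k$ with $\Lip(\ell_k)=1$, $\ell_k\leq g$ on $C$, and $\delta_k:=g(x)-\ell_k(x)\to0$. The vectors $\xi_k=\nabla(\ell_k\circ\gamma)(s_0)$ are bounded. There are a constant $K_0$ and a neighborhood of $s_0$, both independent of $k$, such that on this neighborhood
\begin{equation}\label{taylor}
\big|G(s)-\ell_k(\gamma(s))-\delta_k-\langle\xi-\xi_k,s-s_0\rangle\big|\leq K_0|s-s_0|^2.
\end{equation}
As $G\geq\ell_k\circ\gamma$ on $Z$, every cluster point $\xi'$ of $(\xi_k)$ satisfies $\langle\xi'-\xi,s-s_0\rangle\leq K_0|s-s_0|^2$ for $s\in Z$ near $s_0$. At a density point this forces $\xi'=\xi$. So $\xi_k\to\xi$, and by \eqref{taylor}, for each small $r$ there is $k$ such that
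$$
(g-\ell_k)(\gamma(s))<(K_0+1)r^2\quad\text{for }|s-s_0|\leq r.
$$
Choose a unit vector $v$ at which the linear part of $\ell_k$ is at least $(1+\theta)/2$. Translation by $tv$, $t>0$, lowers $g-\ell_k$ by at least $t(1-\theta)/2$. Hence $z=2(K_0+1)(1-\theta)^{-1}r^2v$ has the required property.
\end{proof}

Fix a $C^\infty$ function $\beta$, compactly supported in the open unit ball of $\R^n$, which equals $1$ outside a subset of this ball of relative measure less than $\varepsilon$. For $s_0,r,z$ as in the Claim, the map
$$
s\mapsto\beta\Big(\frac{s-s_0}r\Big)z
$$
has $C^{1,\alpha}$ norm $O(r^{1-\alpha})$, with a constant depending on $s_0$. Given $\delta>0$, the closed balls $B(s_0,r)\subset Q$ for which this norm is less than $\delta$ thus form a Vitali cover of almost all of $Z$. Choose finitely many disjoint ones which cover $Z$ up to measure less than $\varepsilon$, and add the corresponding maps to $\gamma$. As the supports are disjoint, the resulting $C^\infty$ map $\widetilde\gamma$ is within an absolute multiple of $\delta$ from $\gamma$ in $C^{1,\alpha}$.

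Outside the chosen balls $\widetilde\gamma=\gamma$. In each of them, $\widetilde\gamma$ avoids $C$ except on a set of relative measure less than $\varepsilon$. Therefore $|\widetilde\gamma^{-1}(\partial C)|<2\varepsilon$, as required. \qed

\subsection{Proof of Theorem \ref{surfaces}(2)}
As in the examples of \cite{PT,MM}, we make holes in orthogonal directions and exploit square summability. We control the sum by Rellich's inequality (see \cite{DH}): if $n\geq5$, then
\begin{equation}\label{rellich}
\int_{\R^n}\frac{|\psi(s)|^2}{|s-s'|^4}\,ds\leq c(n)\int_{\R^n}|\nabla^2\psi(s)|^2\,ds
\end{equation}
for all $s'\in\R^n$ and all compactly supported $\psi\in C^2(\R^n)$.

By Lemma \ref{sums} we may work with a fixed $n\geq5$. Identify $\R^n$ with the span of the first $n$ basic vectors of $\ell_2$, and let $P:\ell_2\to\R^n$ be the orthogonal projection. Put $G(s)=\frac12(1+|s|^2)^{1/2}$. Let $(s_k)$ be dense in $\R^n$, and let $a_k$ be the tangent to $G$ at $s_k$. For $m>n$ the set
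$$
C_m=\{x\in\ell_2:\ x_k+a_k(Px)\leq G(Px)\ \text{ for all }k\geq m\}
$$
is $\frac12$-bent convex, and its interior is empty for the same reason as in Example \ref{example}. By Theorem \ref{main} there is a Lipschitz convex $f$ with $N_F(f)=\bigcup_{m>n}C_m$.

Since $\nabla^2G$ is positive definite, for each $s\in\R^n$ there is $\kappa(s)>0$ such that
\begin{equation}\label{gap}
G(s)-a_k(s)\geq\kappa(s)\min\{1,|s-s_k|^2\}\quad\text{for all }k.
\end{equation}
Indeed, if $e$ is the unit vector pointing from $s$ to $s_k$, the left side equals $\int_0^{|s-s_k|}t\,\langle\nabla^2G(s+te)e,e\rangle\,dt$.

\begin{claim}\label{graph}
Let $U\subset\R^n$ be open, and let $\zeta=(\zeta_k)\in C^2(U,\ell_2)$ satisfy $P\zeta(s)=s$. Then $\zeta(s)\in N_F(f)$ for almost every $s\in U$.
\end{claim}
\begin{proof}
For $\beta\in C^\infty$ with compact support in $U$, inequality \eqref{rellich} gives
$$
\int_U\sum_k\frac{|\beta(s)\zeta_k(s)|^2}{|s-s_k|^4}\,ds\leq c(n)\sum_{i,j=1}^n\int_U\|\partial_i\partial_j(\beta\zeta)(s)\|_{\ell_2}^2\,ds<\infty.
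$$
So $\zeta_k(s)/|s-s_k|^2\to0$ for almost every $s\in U$. Of course $\zeta_k(s)\to0$ as well. By \eqref{gap}, for every such $s$ we have $\zeta(s)\in C_m$ once $m$ is large.
\end{proof}

For $\gamma\in C^2(Q,\ell_2)$ let $S(\gamma)=\{s\in Q:\det D(P\gamma)(s)=0\}$. Near an interior point of $Q$ outside $S(\gamma)$, the map $P\gamma$ is a $C^2$ diffeomorphism, and Claim \ref{graph} applies to $\zeta=\gamma\circ(P\gamma)^{-1}$. Hence $\gamma(s)\in N_F(f)$ for almost every $s\in Q\setminus S(\gamma)$.

It remains to see that $|S(\gamma)|=0$ for the typical $\gamma$. The function $\gamma\mapsto|S(\gamma)|$ is upper semicontinuous, so its zero set is $G_\delta$. Given $\gamma$, put $\gamma_t(s)=\gamma(s)+ts$ for $t\in\R$. Each $s\in Q$ belongs to $S(\gamma_t)$ for at most $n$ values of $t$. By Fubini's theorem $|S(\gamma_t)|=0$ for almost every $t$, and the zero set is dense. \qed

\end{document}
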